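# Magnetic drift: all or nothing?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A constant force makes the center of an evolution loop drift with a velocity fixed by the commutators of its coordinates. We show that this law survives smooth interactions and obstacles of any strength, provided their forces decay at infinity. For $N$ particles driven by a stable, time-periodic quadratic Hamiltonian, each particle either stays trapped at the obstacle or moves with exactly the unperturbed drift. The trapped particles have only finitely many bound states. The finer behaviour depends on one closed curve, the drift orbit. If it avoids the origin, the $N$-body scattering is asymptotically complete for potential tails $|x|^{-\mu}$ with any $\mu>0$. If it passes through the origin, a one-particle loop acquires a logarithmic correction, which can move even a center with commuting coordinates.

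## 1. Introduction

Few exact laws of solvable models remain exact when the model is perturbed. Magnetic systems offer some exceptions: the cyclotron frequency, for instance, is unaffected by the forces between the electrons [1].

Another candidate was found by Mielnik and Ramírez [2]. They considered *evolution loops* [3], in which a time dependent quadratic Hamiltonian returns all canonical variables to their initial values. The time average $X$ of the position is then a "fuzzy point", $[X_a,X_b]=i\kappa_{ab}$, and a constant force $F$ makes it drift with a velocity proportional to $\kappa F$. Their argument needs a single particle, an exact loop and a linear potential. It also leaves open the classification of loops whose center is commutative but non-zero.

Below, the drift law is freed from all three restrictions. We admit any number of interacting particles, an obstacle, and orbits which are bounded without being closed. The perturbation can stop a particle, but it cannot produce any intermediate drift velocity (Sec. 6). We then determine the asymptotic form of the states (Secs. 7 and 8), which also classifies the commutative loops by their long-time behaviour.

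## 2. Stable quadratic Hamiltonians: the center and the drift orbit

Consider a particle in $\mathbb R^s$, with $\hbar=m=1$, $q=(x,p)$, $[q_a,q_b]=iJ_{ab}$, and the Hamiltonian $h(t)-F(t)\cdot x$, where

$$h(t)=\tfrac12p^2+\tfrac12\,(p\cdot a_1x+a_1x\cdot p)+\tfrac12\,x\cdot a_2x. \tag{1}$$

The real matrices $a_1(t),a_2(t)$ and the force $F(t)$ are bounded, piecewise continuous and periodic. We rescale their common period to 1. The form (1) includes variable oscillators and homogeneous magnetic fields in both the Landau and the cylindrical geometry.

Let $u(t)$ be the evolution matrix of $h(t)$, let $u_x(t)$ be its upper $s$ rows, and put $M=u(1)$. We assume throughout that $h$ is *stable*, meaning that $u(t)$ is bounded for $t\in\mathbb R$. Every loop ($M=1$) is stable. So is the static magnetic field in the plane, with any choice of the period.

Since $u$ is symplectic, $u^{-1}$ is bounded too. The matrix $M$ is diagonalizable, with eigenvalues of modulus 1. Let $\Pi$ be its spectral projection for the eigenvalue 1. The forced motion is

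$$q(t)=u(t)\,[\,q+\zeta(t)\,],\qquad \zeta(t)=\int_0^t u(t')^{-1}\,(0,F(t'))\,dt'. \tag{2}$$

As $\zeta(n+t)=\zeta(n)+M^{-n}\zeta(t)$, a geometric summation gives

$$\zeta(t)=t\,d+\eta(t),\qquad d=\Pi\zeta(1),\qquad Md=d,\qquad \eta\ \text{bounded}. \tag{3}$$

*Definition.* The periodic curve $D(t)=u_x(t)d$ is the *drift orbit*. For $d\ne0$ we call it *escaping* if it never meets the origin, and *returning* otherwise.

Thus $x(t)=tD(t)+O(1)$. The center is $X=\bar uq$, where $\bar u$ is the long-time average of $u_x$. It drifts with the velocity $v=\bar ud$, the mean value of $D$. For constant $F$, the identities $u^{-1}=-Ju^TJ$ and $\kappa=\bar uJ\bar u^T$ give

$$d=-J\bar u^TF,\qquad v=-\kappa F, \tag{4}$$

which is the law of [2]. In static crossed fields $D(t)\equiv v\neq0$, so the orbit is escaping.

## 3. Obstacles and interactions: the non-quadratic problem

Now take $N$ such particles, and represent an obstacle by a fictitious particle with $q_0=0$:

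$$H(t)=\sum_{j=1}^N\big[h_j(t)-F(t)\cdot x_j\big]+\sum_{0\le k<j\le N}V_{jk}(t,x_j-x_k). \tag{5}$$

The potentials are real, smooth in $x$, and 1-periodic and piecewise continuous in $t$. Writing $\langle x\rangle=(1+x^2)^{1/2}$, we assume that for some $\rho\in(0,1)$

$$|\partial_x^\gamma V_{jk}(t,x)|\le C_\gamma\langle x\rangle^{-\rho}\qquad\text{for all }|\gamma|\ge1. \tag{6}$$

No sign or smallness is required, and the potentials may even grow. For the softened Coulomb potential, any $\rho<1$ will do.

For bounded potentials the evolution $U(t)$ is defined by the Dyson series. In general one cuts off $V_{jk}(t,x)-V_{jk}(t,0)$ at $|x|\sim R$. The derivatives stay bounded uniformly in $R$, and Duhamel's formula on Schwartz vectors gives the limit $R\to\infty$.

The one-particle problem has a considerable history. The spectra of forced quadratic systems were described by Hagedorn, Loss and Slawny [4]. Graffi and Yajima [5] showed that absolute continuity persists under weak perturbations of the resonant oscillator. For a static magnetic and a variable electric field, Adachi and Kawamoto [6] constructed wave operators, and considered their completeness when the electric field is static too.

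The closest result is that of Asch, Bourget and Meresse [7]. For one particle in a static magnetic field, with a bounded smooth potential whose gradient tends to zero, they proved that the Floquet spectrum is absolutely continuous apart from finitely many eigenvalues. They also showed that the asymptotic velocity on the continuous subspace is unchanged. Variable magnetic fields have been studied without potentials [8, 9], and with a potential in the unstable regime [10].

For many particles, there is a scattering theory in static magnetic and electric fields [11, 12], and in periodic electric fields with a non-zero mean, which accelerate the particles [13]. In general, periodic $N$-body problems are difficult because the energy is not conserved [14]. We know of no earlier result on the drift velocity or asymptotic completeness for the time-periodic system (5) with $N\ge2$.

Our proofs adapt Kato's smoothness [15], the Deift–Simon limits [16], the propagation observables of Sigal and Soffer [17], and the Perry–Sigal–Simon induction [18]. Two facts replace energy conservation. Particles far apart in phase space exchange little impulse per period, as was shown in [7] for a particle and an obstacle. For particles close together, action and reaction nearly cancel, as they do exactly in Kohn's theorem [1].

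## 4. A single period: the kicks

### 4.1. The Weyl calculus

A *weight* is a positive function on phase space with $m(q)\le C\langle q-q'\rangle^Lm(q')$ for some $C,L$. The class $\mathcal S(m)$ consists of the functions with $|\partial^\gamma a|\le C_\gamma m$ for all $\gamma$. We use the same symbol for the class of their Weyl operators $\hat a$. When parameters are present, all these constants are meant to be uniform.

We use three standard facts [19, Chs. 4 and 8].

**(W1)** Operator products satisfy $\mathcal S(m_1)\mathcal S(m_2)\subset\mathcal S(m_1m_2)$. Operators in $\mathcal S(1)$ are bounded. Those in $\mathcal S(m)$ are compact if $m\to0$ at infinity.

**(W2)** If the first derivatives of $a$ and $b$ lie in $\mathcal S(m_1)$ and $\mathcal S(m_2)$, then $\hat a\hat b-\widehat{ab}\in\mathcal S(m_1m_2)$. If their second derivatives do, then $\hat a\hat b-\widehat{ab}-\frac i2\widehat{\{a,b\}}\in\mathcal S(m_1m_2)$. This is the Moyal expansion with its integral remainder.

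**(W3)** A bounded operator whose iterated commutators with $q$ are all bounded lies in $\mathcal S(1)$ (Beals).

They have two useful consequences.

**(W4)** If $a,b,O\in\mathcal S(1)$ and the distance between the supports of $a$ and $b$ tends to infinity, then $\|\hat aO\hat b\|\to0$. Indeed, $a\in\mathcal S(\langle\mathrm{dist}(q,\mathrm{supp}\,a)\rangle^{-L})$ for every $L$, and likewise for $b$.

**(W5)** Let $m=\sum m_i$ be a finite sum of bounded weights, each a function of one linear observable. For $a\in\mathcal S(m)$,

$$|\langle\varphi,\hat a\psi\rangle|\le C\,\langle\varphi,\hat m\varphi\rangle^{1/2}\langle\psi,\hat m\psi\rangle^{1/2}.$$

To see this, smooth each $m_i$ by a convolution and split $a$ into the terms $a_i=a\,m_i/m$. Then $\hat m_i^{-1/2}\hat a_i\hat m_i^{-1/2}$ is bounded by (W1).

### 4.2. The drifting frame

Let $U_F(t)$ be the evolution (5) without potentials. Put $Z(t)=U_F(t)^\dagger U(t)$ and $Z(t,t')=Z(t)Z(t')^\dagger$. Let $\tau(t)$ be the translation group with $\tau(t)^\dagger q_j\tau(t)=q_j+td$ for all $j\geq1$. With $Y(t)=\tau(t)Z(t)$ and $R(t)=U_F(t)\tau(-t)$, we have

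$$U(t)=R(t)Y(t),\qquad R(t)^\dagger q_jR(t)=u(t)\,[\,q_j+\eta(t)\,]. \tag{7}$$

So $Y$ differs from $U$ by a bounded affine change of variables. Moreover,

$$Y(t)=\tau(t-n)\,Z_n(t)\,Y(n),\qquad Z_n(t)=\tau(n)Z(t,n)\tau(-n). \tag{8}$$

The generator $I_n(t)$ of $Z_n(t)$ is the sum of the potentials. The argument of $V_{jk}$ in it is $u_x(t)(q_j-q_k)$ plus a numerical vector, which is bounded for bounded $t-n$.

We abbreviate $\tau=\tau(1)$, $Z_n=Z_n(n+1)$, $Y_n=Y(n)$ and $\psi_n=Y_n\psi$. Then $\psi_{n+1}=\tau Z_n\psi_n$: in each period the particles receive some kicks and are translated by $d$.

**Proposition 1.** *Fix an integer $\nu\ge1$. Uniformly in $n$ and in $t\in[n,n+\nu]$, we have $Z_n(t)\in\mathcal S(1)$ and*

$$Z_n(t)^\dagger q_jZ_n(t)=q_j+\sum_{0\le k\le N,\ k\ne j}K_{jk},\qquad K_{jk}\in\mathcal S\big(\langle q_j-q_k\rangle^{-\rho}\big), \tag{9}$$

*where $K_{jk}=-K_{kj}$ for $j,k\ge1$.*

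*Proof.* All iterated commutators of $I_n(t)$ with $q$ are bounded. By Duhamel's formula and induction, the same holds for $Z_n(t)$. Hence $Z_n(t)\in\mathcal S(1)$ by (W3).

Next we show that, for one particle,

$$\int_n^{n+\nu}\langle u_x(t)q\rangle^{-\rho}\,dt\le C\langle q\rangle^{-\rho}. \tag{10}$$

Since $u_x(n+t)=u_x(t)M^n$ and $|M^nq|$ is comparable with $|q|$, we may take $n=0$. On a trajectory with $|q|=1$, the position and the momentum never vanish together. So in a neighbourhood of any pair $(t,q)$ with $|q|=1$, either $|x(t)|\ge c>0$, or one component of $\dot x=p+a_1x$ has a fixed sign and modulus at least $c$. In both cases the local time integral of $|x(t)|^{-\rho}$ is uniformly bounded, because $\rho<1$. Compactness and homogeneity give (10).

Finally, the derivative of $Z_n(t)^\dagger q_jZ_n(t)$ is $Z_n(t)^\dagger(J\nabla_jI_n)Z_n(t)$, where $\nabla_j=\partial/\partial q_j$. Define $K_{jk}$ as the time integral of the contribution of the pair $(j,k)$. It is antisymmetric, and its integrand lies in $\mathcal S(\langle u_x(t)(q_j-q_k)\rangle^{-\rho})$ by (6) and (W1). Now apply (10). ∎

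**Proposition 2.** *Put $\nabla_0=0$, and let $m$ be a weight. Suppose $\Phi\in\mathcal S(1)$ satisfies*

*(i) $(\nabla_j-\nabla_k)\Phi\in\mathcal S(m\langle q_j-q_k\rangle^\rho)$ for $0\le k<j\le N$;*

*(ii) its second derivatives lie in $\mathcal S(m)$.*

*Then $Z_n^\dagger\hat\Phi Z_n-\hat\Phi\in\mathcal S(m)$. For $N=1$, condition (ii) is not needed.*

*Proof.* Let $z$ and $z_{jk}$ be the symbols of $Z_n$ and $Z_nK_{jk}$. By (9), the symbol $iJ\nabla_jz$ of $[q_j,Z_n]$ equals $\sum_kz_{jk}$. By antisymmetry and (i),

$$i\{\Phi,z\}=\sum_{0\le k<j\le N}(\nabla_j-\nabla_k)\Phi\cdot z_{jk}\in\mathcal S(m).$$

By (ii) and (W2), $[\hat\Phi,Z_n]\in\mathcal S(m)$. It remains to multiply by $Z_n^\dagger$.

For $N=1$ we have $\nabla z\in\mathcal S(\langle q\rangle^{-\rho})$, so the first part of (W2) suffices. ∎

## 5. The gates: counting the particles

From now on $d\ne0$. Choose exponents

$$0<\beta<\alpha<1,\qquad \varepsilon:=\alpha(1+\rho)-1>0,\qquad L>1/\beta. \tag{11}$$

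For $N=1$, the middle condition may be relaxed to $\varepsilon:=\alpha+\rho-1>0$. In either case $\varepsilon<\alpha$.

Let $\ell$ be any real linear form with $\ell(d)=1$. The observables $\xi_j=\ell(q_j)$ commute, and $\tau$ increases each of them by 1. For a unit vector $\psi$, let $\mathbb E_n$ and $\mathbb P_n$ denote the expectation and the probability in the state $\psi_n$.

**Proposition 3.** *With $C$ independent of $\psi$,*

$$\sum_{n\geq1}\mathbb E_n\langle\xi_j\mp n^\beta\rangle^{-L}\le C,\qquad \sum_{n\geq1}\frac1n\,\mathbb P_n\big(\tfrac12n^\alpha\le|\xi_j-n|\le5n^\alpha\big)\le C. \tag{12}$$

*Moreover, $\mathbb P_n(\xi_j\in\mathcal B_n)\to1$, where $\mathcal B_n=[-n^\beta,n^\beta]\cup[n-n^\alpha,n+n^\alpha]$.*

*Proof.* We count the particles on one side of a smooth barrier, or *gate*, on the $\xi$-axis.

*Slow gates.* Let $\theta$ increase from 0 to 1, with $\theta'(z)$ proportional to $\langle z\rangle^{-L}$. For a width $w\ge1$ and a position $|c|\ge4w$, put

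$$\Theta_c=\sum_j\theta\Big(\frac{\xi_j-c}w\Big),\qquad \Theta'_c=\frac1w\sum_j\theta'\Big(\frac{\xi_j-c}w\Big).$$

Let $|c'-c|\le\frac12$. Then $\tau^\dagger\Theta_{c'}\tau=\Theta_{c'-1}\ge\Theta_c+C_1^{-1}\Theta'_c$.

We apply Proposition 2 to $\Phi=\Theta_{c'-1}$. Its derivatives of order two and higher are $O(w^{-1}\Theta'_c)$. For $j,k\ge1$,

$$|(\nabla_j-\nabla_k)\Phi|\le C\min\big(1,|\xi_j-\xi_k|/w\big)\,\Theta'_c\le Cw^{-\rho}\langle q_j-q_k\rangle^\rho\,\Theta'_c.$$

For $k=0$, the last bound holds where $|\xi_j|\ge w$. Where $|\xi_j|\le w$, we have instead $|\nabla_j\Phi|\le Cw^{L-1}|c|^{-L}$.

Thus Proposition 2 applies with $m=w^{-\rho}\Theta'_c+w^{L-1}|c|^{-L}$. By (W5), the kicks change the expectation of $\Phi$ by at most $C_2\mathbb E_nm$. The constants $C_1,C_2$ do not depend on $w$. Fixing $w$ so large that $2C_1C_2w^{-\rho}\le1$, we obtain

$$\mathbb E_{n+1}\Theta_{c'}-\mathbb E_n\Theta_c\ \ge\ \frac1{2C_1}\mathbb E_n\Theta'_c-C|c|^{-L}. \tag{13}$$

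Take $c=\pm n^\beta$ and sum over large $n$. Since $0\le\Theta_c\le N$ and $\beta L>1$, the first bound in (12) follows.

The same inequality shows that $\mathbb E_n\Theta_{n^\beta}$ has a limit $\mathcal N_\infty$. By the bound just proved, the probability of finding $\xi_j$ within a fixed distance of $n^\beta$ tends to zero. So the sharp count $\mathcal N_n(c)=\sum_j\mathbb P_n(\xi_j>c)$ satisfies

$$\mathcal N_n(n^\beta)\to\mathcal N_\infty. \tag{14}$$

*Travelling gates.* Let $0\le f\le1$, with $f'\in C_c^\infty(\mathbb R\setminus\{0\})$ and $zf'(z)\le0$. Put $\Xi_r=\sum_jf((\xi_j-r)/r^\alpha)$. Then

$$\Phi:=\tau^\dagger\Xi_{r+1}\tau=\sum_jf\Big(\frac{\xi_j-r}{(r+1)^\alpha}\Big)\ \ge\ \Xi_r.$$

For large $r$, the gradient $\nabla_j\Phi$ is $O(r^{-\alpha})$ and is supported where $\xi_j\ge r/2$. The higher derivatives are $O(r^{-2\alpha})$. For $j,k\ge1$,

$$|(\nabla_j-\nabla_k)\Phi|\le Cr^{-\alpha}\min(1,r^{-\alpha}|q_j-q_k|)\le Cr^{-\alpha(1+\rho)}\langle q_j-q_k\rangle^\rho. \tag{15}$$

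Hence Proposition 2 applies with the constant weight $r^{-1-\varepsilon}$, and for every $n$

$$\mathbb E_{n+1}\Xi_{r+1}-\mathbb E_n\Xi_r\ \ge\ \mathbb E_n(\Phi-\Xi_r)-Cr^{-1-\varepsilon}. \tag{16}$$

Take $r=n$, and choose $f$ with $zf'(z)<0$ for $\frac14\le|z|\le5$. Then $\Phi-\Xi_n\ge c/n$ on the event in (12). Summation gives the second bound in (12).

*Concentration.* Three regions must be excluded. Let $o_R(1)$ denote quantities which tend to zero as $R\to\infty$, uniformly in $n$.

First, (13) with $c=-(n+R)^\beta$ gives $\mathbb E_n\Theta_c\ge\mathbb E_0\Theta_{-R^\beta}-o_R(1)=N-o_R(1)$. Hence $\mathbb P_n(\xi_j<-2n^\beta)\to0$.

Second, use (16) with $r=n+R$, taking $f=1$ for $z\le1$ and $f=0$ for $z\ge2$. It gives $\mathbb E_n\Xi_{n+R}\ge N-o_R(1)$. Hence $\mathbb P_n(\xi_j>n+3n^\alpha)\to0$.

Third, take $f=0$ for $z\le-2$ and $f=1$ for $z\ge-1$. Start this gate at a late time $n_0$ from $R=n_0^\beta$, so that $r=n-n_0+R$. For large $n$, (16) gives

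$$\mathcal N_n(n-3n^\alpha)\ \ge\ \mathbb E_n\Xi_r\ \ge\ \mathbb E_{n_0}\Xi_R-o_R(1)\ \ge\ \mathcal N_{n_0}(n_0^\beta)-o_R(1).$$

Let $n\to\infty$ and then $n_0\to\infty$. By (14), the non-negative difference $\mathcal N_n(n^\beta)-\mathcal N_n(n-3n^\alpha)$ tends to zero. Hence $\mathbb P_n(n^\beta<\xi_j\le n-3n^\alpha)\to0$.

The factors 2 and 3 are removed by starting with slightly smaller exponents. ∎

## 6. Interacting particles: trapping and drifting

For $\Gamma\subset\{1,\dots,N\}$, let $\Gamma'$ be its complement. The set $\Gamma$ will list the trapped particles.

**Proposition 4.** *Let $h$ be stable, $d\neq0$, and let (6) hold. There are mutually orthogonal projections $P_\Gamma$, with $\sum_\Gamma P_\Gamma=1$, which have the following property. If $\psi\in\mathrm{Ran}\,P_\Gamma$, then in the state $U(t)\psi$ every component of*

$$\frac{q_k}{t^\beta}\quad(k\in\Gamma),\qquad\qquad \frac{q_j-t\,u(t)d}{t^\alpha}\quad(j\in\Gamma') \tag{17}$$

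*tends to zero in probability as $t\to\infty$, for all $\beta>0$ and $\alpha>1/(1+\rho)$. In particular, the center of each particle has the asymptotic velocity $0$ or $v$.*

*Proof.* Choose a basis $\ell_1,\dots,\ell_{2s}$ of linear forms with $\ell_i(d)=1$, and put $\xi_{ji}=\ell_i(q_j)$. Take three smooth functions with values in $[0,1]$:

- $\chi(z)$ equals 0 for $z\le-1$ and 1 for $z\ge0$;
- $f(z)$ equals 1 for $|z|\le1$ and 0 for $|z|\ge2$;
- $f_1(z)$ equals 1 for $1\le|z|\le4$ and vanishes outside $\frac12\le|z|\le5$.

Define

$$\Phi_{\Gamma,n}=\prod_{k\in\Gamma,\,i}\chi(n^\beta+\xi_{ki})\,\chi(n^\beta-\xi_{ki})\ \prod_{j\in\Gamma',\,i}f\Big(\frac{\xi_{ji}-n}{n^\alpha}\Big),$$

$$m_n=\sum_{j,i}\Big[\langle\xi_{ji}-n^\beta\rangle^{-L}+\langle\xi_{ji}+n^\beta\rangle^{-L}+\frac1nf_1\Big(\frac{\xi_{ji}-n}{n^\alpha}\Big)+n^{-1-\varepsilon}\Big].$$

Each bracket is a weight, uniformly in $n$, because $\varepsilon<\alpha$. By (12),

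$$\sum_n\langle\psi_n,\hat m_n\psi_n\rangle\le C\|\psi\|^2. \tag{18}$$

We claim that

$$\Delta_n:=Z_n^\dagger\tau^\dagger\hat\Phi_{\Gamma,n+1}\tau Z_n-\hat\Phi_{\Gamma,n}\in\mathcal S(m_n). \tag{19}$$

Let $\Phi$ be the symbol of $\tau^\dagger\hat\Phi_{\Gamma,n+1}\tau$. Its $\chi$-factors differ from those of $\Phi_{\Gamma,n}$ only where $\xi_{ki}$ is within a fixed distance of $\pm n^\beta$. Its $f$-factors differ by $O(1/n)$, together with all derivatives, and only where $f_1=1$. Thus $\Phi-\Phi_{\Gamma,n}\in\mathcal S(m_n)$.

It remains to check the conditions of Proposition 2. Every term in which a $\chi$-factor is differentiated lies in $\mathcal S(m_n)$. The other terms are of three kinds:

- Derivatives of order two and higher are $O(n^{-2\alpha})$.
- For $j\in\Gamma'$ and $k\in\Gamma\cup\{0\}$, the term of $(\nabla_j-\nabla_k)\Phi$ is $O(n^{-\alpha})$ and is supported where $|q_j-q_k|\ge cn$.
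- For $j,k\in\Gamma'$, the term vanishes at $q_j=q_k$ by symmetry, so it obeys (15).

This proves (19).

The increments of $Y_n^\dagger\hat\Phi_{\Gamma,n}Y_n$ are $Y_n^\dagger\Delta_nY_n$. By (W5), (18) and the Schwarz inequality,

$$\Big\|\sum_{n=n_1}^{n_2}Y_n^\dagger\Delta_n\psi_n\Big\|^2\le C\sum_{n\ge n_1}\langle\psi_n,\hat m_n\psi_n\rangle\longrightarrow0\qquad(n_1\to\infty). \tag{20}$$

Hence the self-adjoint strong limits $P_\Gamma=\lim Y_n^\dagger\hat\Phi_{\Gamma,n}Y_n$ exist. By (W4), $P_\Gamma P_{\Gamma_1}=0$ for $\Gamma\ne\Gamma_1$, even if the two limits are built with different exponents.

To sum them, let $\ell$ run over the forms $\frac12(\ell_i+\ell_{i'})$, including $i=i'$. Suppose that $n$ is large and all $\ell(q_j)$ lie in $\mathcal B_n$. For each $j$, all the $\xi_{ji}$ then lie in the same interval of $\mathcal B_n$, since otherwise some average would be close to $n/2$. At such points $\sum_\Gamma\Phi_{\Gamma,n}=1$. Therefore

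$$1-\sum_\Gamma\Phi_{\Gamma,n}\in\mathcal S\Big(\sum_{j,\ell}\big\langle\mathrm{dist}(\ell(q_j),\mathbb R\setminus\mathcal B_n)\big\rangle^{-1}\Big).$$

The expectation of this weight tends to zero, by Proposition 3 with slightly smaller exponents. So (W5) gives $\sum P_\Gamma=1$. It follows that the $P_\Gamma$ are projections and do not depend on the exponents. Moreover,

$$\psi\in\mathrm{Ran}\,P_\Gamma\iff\|\psi_n-\hat\Phi_{\Gamma,n}\psi_n\|\to0. \tag{21}$$

Finally, let $t\in[n,n+1]$, and use (21) with exponents smaller than those in (17). By (7) and (8),

$$U(t)\psi=R(t)\tau(t-n)Z_n(t)\hat\Phi_{\Gamma,n}\psi_n+o(1).$$

Take a smooth cutoff of the event that a component of (17) exceeds a fixed positive number in modulus. After conjugation by $R(t)\tau(t-n)$, its support is at a diverging distance from that of $\Phi_{\Gamma,n}$. Now apply (W4). ∎

*Note.* For $d=0$, repeat (16) with the gate $\sum_jf(\ell(q_j)/r^\alpha)$, where $r=n+R$ and $\ell$ is arbitrary. The error is again $O(r^{-\alpha(1+\rho)})$. Hence every $q_j/n^\alpha$ tends to zero in probability for $\alpha>1/(1+\rho)$, so the potentials cannot create a drift either.

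We next identify the states of the trapped particles. Let $U_\Gamma(t)$ be the evolution of the particles of $\Gamma$ alone, with the obstacle. Let $P^{\rm pp}_\Gamma$ project onto the closed span of the eigenvectors of $U_\Gamma(1)$, and put $P^{\rm c}_\Gamma=1-P^{\rm pp}_\Gamma$. For the whole system we omit the subscript.

We shall use the unitary Mourre theorem [20], in the form stated in [7]. Let $U$ be unitary and $A$ self-adjoint. Suppose that $U^\dagger AU-A$ and its commutator with $A$ extend boundedly from a $U$-invariant core of $A$, and that $U^\dagger AU-A\ge c+\text{compact}$, with $c>0$. Then the spectrum of $U$ is absolutely continuous, apart from finitely many eigenvalues of finite multiplicity.

**Proposition 5.** *Under the assumptions of Proposition 4, each $P^{\rm pp}_\Gamma$ has finite rank, and $U_\Gamma(1)$ has no singular continuous spectrum. For $\psi\in\mathrm{Ran}\,P_\Gamma$,*

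$$\frac1n\sum_{i<n}\|P^{\rm c}_\Gamma\,U(i)\psi\|^2\to0. \tag{22}$$

*The totally trapped states are exactly the bound states: $P_{\{1,\dots,N\}}=P^{\rm pp}$.*

*Proof.* Choose a linear form $\ell_0=\ell_0\Pi$ with $\ell_0(d)=1$. Put $A_\Gamma=\sum_{j\in\Gamma}\ell_0(q_j)$ and

$$B^\Gamma_\nu=\frac{U(\nu)^\dagger A_\Gamma U(\nu)-A_\Gamma}\nu,\qquad C^\Gamma_\nu=\frac{U_\Gamma(\nu)^\dagger A_\Gamma U_\Gamma(\nu)-A_\Gamma}\nu.$$

For the whole system the two coincide, and we write $A$ and $C_\nu$. By (2), (3) and (9),

$$B_\nu^\Gamma=|\Gamma|+\frac1\nu\sum_{j\in\Gamma}\ \sum_{k\in\Gamma'\cup\{0\}}\ell_0(K_{jk})\in\mathcal S(1), \tag{23}$$

since the kicks inside $\Gamma$ cancel. Telescoping gives $B^\Gamma_n=n^{-1}\sum_{i<n}U(i)^\dagger B_1^\Gamma U(i)$. So these operators are uniformly bounded, and

$$B^\Gamma_n=\frac1n\sum_{i<n}U(i)^\dagger B^\Gamma_\nu U(i)+O(\nu/n). \tag{24}$$

*Decoupling.* Let $\sigma_\Gamma=\sum\langle q_j-q_k\rangle^{-\rho}$, summed over the *cross pairs* $j\in\Gamma'$, $k\in\Gamma\cup\{0\}$. For a proper subset $\Gamma$ and fixed $\nu$, we claim that

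$$B^\Gamma_\nu-C^\Gamma_\nu\in\mathcal S(\sigma_\Gamma),\qquad B^{\Gamma'}_\nu-|\Gamma'|\in\mathcal S(\sigma_\Gamma). \tag{25}$$

The second relation follows at once from (23). For the first, only the kicks $K_{j0}$ with $j\in\Gamma$ need to be compared. They are time integrals of $Z(t)^\dagger OZ(t)$, where $O=O(t)\in\mathcal S(1)$ acts on particle $j$.

Let $Z^\Gamma$ be obtained from $Z$ by deleting the sum $I^\times$ of the cross potentials. Then

$$Z(t)^\dagger OZ(t)-Z^\Gamma(t)^\dagger OZ^\Gamma(t)=i\int_0^tZ(t')^\dagger\big[I^\times(t'),\,Z^\Gamma(t,t')^\dagger OZ^\Gamma(t,t')\big]Z(t')\,dt'.$$

By (6), (W2) and (10), this lies in $\mathcal S(\sigma_\Gamma)$, which proves (25).

*Induction.* We prove the spectral assertions, together with

$$C^\Gamma_\nu\ge P^{\rm c}_\Gamma-\delta_\nu,\qquad\delta_\nu\to0, \tag{26}$$

by induction on the number of particles. For the empty system they are trivial. Assume (26) for all proper subsets. Given $\delta\in(0,1)$, fix $\nu$ such that $C_\nu^\Gamma\ge-\delta$ for all of them.

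On the unit sphere of phase space, consider for each proper $\Gamma$ the open set where $q_j\ne q_k$ for all cross pairs. These sets cover the sphere, as one sees by taking $\Gamma=\{k\geq1:q_k=0\}$. So there are smooth real functions $\omega_\Gamma$, homogeneous of degree zero for $|q|\ge1$, such that $\sum\omega_\Gamma^2=1$ there and $\sigma_\Gamma\le C\langle q\rangle^{-\rho}$ on $\mathrm{supp}\,\omega_\Gamma$.

We have $C_\nu=B^\Gamma_\nu+B^{\Gamma'}_\nu$ and $|\Gamma'|\geq1$. By (25), (W1) and (W2),

$$C_\nu=\sum_\Gamma\hat\omega_\Gamma\,(C^\Gamma_\nu+|\Gamma'|)\,\hat\omega_\Gamma+\text{compact}\ \ge\ 1-\delta+\text{compact}. \tag{27}$$

The Mourre theorem applies to $U(\nu)=U(1)^\nu$, with the Schwartz space as the core. The spectral assertions for $U(1)$ follow.

To close the induction, insert (27) into (24). On $\mathrm{Ran}\,P^{\rm c}$, the time average of a compact operator tends to zero in norm, by the RAGE theorem. Hence $P^{\rm c}C_nP^{\rm c}\ge(1-2\delta)P^{\rm c}$ for large $n$.

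If $\varphi,\varphi'$ are eigenvectors of $U(1)$ with the same eigenvalue, then $\langle\varphi',[e^{i\lambda A},U(1)]\varphi\rangle=0$. Differentiating at $\lambda=0$ gives $\langle\varphi',C_1\varphi\rangle=0$. By the mean ergodic theorem, $C_n\varphi\to0$. As $P^{\rm pp}$ has finite rank, $\|C_nP^{\rm pp}\|\to0$. Since $\delta$ was arbitrary, (26) holds for the whole system.

*Identification.* Let $\varphi\in\mathrm{Ran}\,P_\Gamma$, and let $\Gamma_1$ be any subset. The operator $R(n)$ commutes with $A_{\Gamma_1}$. For a Schwartz vector $\psi$ we have $\|A_{\Gamma_1}\psi_n\|=O(n)$. Also, by (W1),

$$\big\|\big(n^{-1}A_{\Gamma_1}-|\Gamma_1\cap\Gamma'|\big)\hat\Phi_{\Gamma,n}\big\|=O(n^{\alpha-1}).$$

Together with (21), these facts give

$$\langle\varphi,B^{\Gamma_1}_n\psi\rangle\to|\Gamma_1\cap\Gamma'|\,\langle\varphi,\psi\rangle. \tag{28}$$

By uniform boundedness, (28) holds for all $\psi$.

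Take $\Gamma_1=\Gamma$ and $\varphi=\psi$, so that the limit is zero. By (7) and (21), an operator in $\mathcal S(\sigma_\Gamma)$ sends $U(i)\psi$ to zero as $i\to\infty$. Hence (24)–(26) bound the upper limit of the left side of (22) by $\delta_\nu\|\psi\|^2$, for every $\nu$. This proves (22).

Finally, (28) shows that $C_n$ tends weakly to $Q=\sum_\Gamma|\Gamma'|P_\Gamma$. We have $Q\ge P^{\rm c}$ and $QP^{\rm pp}=0$. So the kernel of $Q$ is $\mathrm{Ran}\,P^{\rm pp}$. ∎

*Corollary.* The total drift current of the centers is $vQ$, and $Q$ takes only integer values. If $\sup|\nabla V_{j0}|$ is below a constant depending only on $h$ and $F$, then (23) makes every $C^\Gamma_1$ with $\Gamma\neq\emptyset$ strictly positive. There are then no bound states, and (22) gives $P_\emptyset=1$. So a weak obstacle traps nothing, however strong the pair interaction.

## 7. Escaping orbits: the complete scattering

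Now let $V_{j0}=V$ for all $j$, and $V_{jk}=W$ for all pairs of particles, with $W$ even in $x$. Assume that for some $\mu>0$

$$|\partial^\gamma_xV|+|\partial_x^\gamma W|\le C_\gamma\langle x\rangle^{-\mu-\min(|\gamma|,2)},\qquad|\gamma|\ge1. \tag{29}$$

Let $U^\Gamma(t)=U_F(t)Z^\Gamma(t)$ be the evolution without the cross potentials. It is the tensor product of $U_\Gamma(t)$ and the evolution of the interacting group $\Gamma'$ without the obstacle. Following Graf's treatment of the Stark effect [21], introduce the numerical phase

$$\vartheta_\Gamma(t)=|\Gamma'|\int_0^tV_\Gamma\big(t',t'D(t')\big)\,dt',\qquad V_\Gamma=V+|\Gamma|\,W.$$

**Proposition 6.** *Let $h$ be stable, let the drift orbit be escaping, and let (29) hold. Then the strong limits*

$$\Omega_\Gamma=\lim_{t\to\infty}U(t)^\dagger\,U^\Gamma(t)\,e^{-i\vartheta_\Gamma(t)}$$

*exist on $\mathcal H_\Gamma=\mathrm{Ran}\,P^{\rm pp}_\Gamma\otimes L^2(\mathbb R^{s|\Gamma'|})$, and $\mathrm{Ran}\,\Omega_\Gamma=\mathrm{Ran}\,P_\Gamma$. Hence*

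$$\bigoplus_\Gamma\mathrm{Ran}\,\Omega_\Gamma=L^2(\mathbb R^{sN}).$$

*Proof.* We may assume $\mu\le1$. Choose $\frac12<\alpha<\frac12(1+\mu)$ and $\beta<\min(\mu,\frac12)$. Condition (6) holds for every $\rho<1$, so we can choose $\rho$ to satisfy (11).

*A comparison evolution.* Replace the cross potentials by

$$\sum_{j\in\Gamma'}\big[V_\Gamma(t,tD)+\nabla V_\Gamma(t,tD)\cdot(x_j-tD)\big], \tag{30}$$

and mark the resulting evolution by a tilde. In the interaction frame, $x_j-tD$ becomes $u_x(t)(q_j+\eta(t))$. So the second term of (30) is affine in $\sum_{j\in\Gamma'}q_j$, and it commutes with all the remaining potentials. Its coefficients are $O(t^{-1-\mu})$, because $|D|\ge c>0$. Thus

$$\tilde Z(t)=e^{-i\vartheta_\Gamma(t)}Z^\Gamma(t)\,T(t). \tag{31}$$

Here $T(t)$ is a phase times a common translation of the particles of $\Gamma'$. It commutes with $Z^\Gamma(t)$, preserves $\mathcal H_\Gamma$, and converges strongly to a unitary operator.

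Propositions 3–5 apply to $U^\Gamma$. Its projection for the set $\Gamma$ factorizes, and equals $P^{\rm pp}_\Gamma\otimes1$ by Proposition 5 and the Corollary.

The bounded translations $T(n)$ change $m_n$ by a bounded factor. They do not affect the limit of the cutoffs either, as follows from (W4) and from (21) with smaller exponents. Therefore $\tilde Y_n$ satisfies (18), and

$$\tilde Y_n^\dagger\hat\Phi_{\Gamma,n}\tilde Y_n\to P^{\rm pp}_\Gamma\otimes1\quad\text{strongly}. \tag{32}$$

*The error in one period.* For $t\in[n,n+1]$, let $E(t)$ be the difference of the generators of $Z_n(t)$ and $\tilde Z_n(t)$. Let $\delta(q)$ be the distance from $\mathrm{supp}\,\Phi_{\Gamma,n}$.

Where $\delta\le n^\beta$, the positions satisfy $x_k=O(n^\beta)$ for $k\in\Gamma$, and $x_j-tD=O(n^\alpha)$ for $j\in\Gamma'$. By Taylor's formula and (29), $E(t)$ and all its derivatives are bounded there by

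$$C\,(n^{\beta-1-\mu}+n^{2\alpha-2-\mu})\le C'n^{-1-\varepsilon'},\qquad0<\varepsilon'<1.$$

Elsewhere they are $O(\langle\delta\rangle)$. Hence $E(t)\in\mathcal S(n^{-1-\varepsilon'}\langle\delta\rangle^{1+2/\beta})$, while $\Phi_{\Gamma,n}\in\mathcal S(\langle\delta\rangle^{-1-2/\beta})$. As in Proposition 1, $\tilde Z_n(t)\in\mathcal S(1)$. Duhamel's formula and (W1) give

$$\|(Z_n(t)-\tilde Z_n(t))\hat\Phi_{\Gamma,n}\|\le\int_n^t\|E(t')\tilde Z_n(t')\hat\Phi_{\Gamma,n}\|\,dt'\le Cn^{-1-\varepsilon'}. \tag{33}$$

*Convergence.* By (19), the increments of $\tilde Y_n^\dagger\hat\Phi_{\Gamma,n}Y_n$ are

$$\tilde Y_n^\dagger\Big[\tilde Z_n^\dagger Z_n\Delta_n+\tilde Z_n^\dagger(Z_n-\tilde Z_n)\hat\Phi_{\Gamma,n}\Big]Y_n.$$

The second term in the bracket is summable in norm by (33). The first lies in $\mathcal S(m_n)$, and both evolutions satisfy (18). As in (20), the sequence and its adjoint therefore converge strongly.

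For $\psi\in\mathrm{Ran}\,P_\Gamma$, (21) now shows that $\tilde Y_n^\dagger Y_n\psi$ has a limit $\varphi$. Then $\tilde Y_n\varphi-\hat\Phi_{\Gamma,n}\tilde Y_n\varphi\to0$, so $\varphi\in\mathcal H_\Gamma$ by (32). In the same way, for $\varphi\in\mathcal H_\Gamma$ the sequence $Y_n^\dagger\tilde Y_n\varphi$ converges to a vector of $\mathrm{Ran}\,P_\Gamma$. The two limits are inverse to each other.

Estimate (33) extends the convergence to non-integer times. Since $Y^\dagger\tilde Y=Z^\dagger\tilde Z$, formula (31) completes the proof. ∎

*Note.* For ordinary $N$-body Schrödinger operators, long-range completeness was proved for $\mu>\sqrt3-1$ [22], and it can fail for small $\mu$ [23]. Here there is no threshold. The drifting group has a size of at most about $t^{1/2}$, and the leading term of a distant potential acts only on its center of mass.

## 8. Returning orbits: a logarithmic creep

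If $D$ has zeros, the particle comes back to the obstacle in every period. The $n$-th passage lasts a time of order $1/n$, and the sum of these times diverges.

At a zero $t_i$, the velocity $e_i=\dot D(t_i)$ is the momentum part of $u(t_i)d\ne0$. So the zeros are simple and finite in number, and

$$D(t)=(t-t_i)e_i+O\big((t-t_i)^2\big).$$

Consider one particle and a static obstacle $V\in C_c^\infty(\mathbb R^s)$. Write $x(t;q)=u_x(t)(q+\zeta(t))$ for the forced trajectory, and define

$$g(q)=\sum_{t_i\in[0,1)}\int_{-\infty}^{\infty}V\big(x(t_i;q)+\sigma e_i\big)\,d\sigma,\qquad G=\hat g. \tag{34}$$

Thus $g\in\mathcal S(1)$ is a sum of X-ray pictures of the obstacle, one for each passage. The bounded operator $G$ plays the role of Dollard's Coulomb correction [24], although the potential has compact support.

**Proposition 7.** *Let $N=1$, $M=1$, $d\neq0$ and $V\in C_c^\infty(\mathbb R^s)$. Then the strong limit*

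$$\Omega=\lim_{n\to\infty}U(n)^\dagger U_F(n)\,n^{-iG}$$

*exists, and $\mathrm{Ran}\,\Omega=\mathrm{Ran}\,P^{\rm c}$. Unless $G$ is a multiple of the identity, $n^{-iG}$ cannot be replaced by any numerical phases.*

*Proof.* Use the one-particle version of (11), with $\alpha=\frac14$ and $\rho>\frac34$. Put $\Gamma=\emptyset$ and $\tilde Y_n=\tau(n)n^{-iG}$, so that

$$\tilde Z_n=\tau(n)(1+1/n)^{-iG}\tau(-n)\in\mathcal S(1).$$

We verify the three ingredients of the convergence argument in Proposition 6.

First, $\Phi_{\emptyset,n}$ has no $\chi$-factors, so only the last two terms of $m_n$ are needed. The commutator of $\tilde Z_n$ with a travelling gate at $r=n$ is $O(n^{-1-\alpha})$. Hence (16), and with it the required part of (18), holds for $\tilde Y_n$.

Second, $n^{iG}q\,n^{-iG}-q=O(\log n)$ in norm. On Schwartz vectors, and then by density, this gives $\tilde Y_n^\dagger\hat\Phi_{\emptyset,n}\tilde Y_n\to1$.

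Third, we estimate the error in one period. Translate by $nd$, so that the cutoff is supported in $|q|\le Cn^\alpha$ and $Z_n$ becomes $Z(n+1,n)$. Two iterations of Duhamel's formula, together with (10), give

$$Z(n+1,n)-1+i\hat a_n\in\mathcal S(\langle q+nd\rangle^{-2\rho}),\qquad a_n(q)=\int_0^1V\big(x(t;q)+nD(t)\big)\,dt.$$

The product of this remainder with the cutoff is $O(n^{-2\rho})$.

For $|q|\le2Cn^\alpha$, only the times $|t-t_i|\le C'n^{\alpha-1}$ contribute to $a_n$. There the argument of $V$ equals

$$x(t_i;q)+n(t-t_i)e_i+O(n^{2\alpha-1}).$$

Therefore $a_n-g/n=O(n^{3\alpha-2})$ in this region, together with all its derivatives. A zero at $t=0$ contributes two half-lines, which combine because $x(1;q)=x(0;q)+D(0)$.

Outside this region, $a_n-g/n$ and its derivatives are bounded. Arguing as for (33), and using $(1+1/n)^{-iG}=1-iG/n+O(n^{-2})$, we get

$$\|(Z_n-\tilde Z_n)\hat\Phi_{\emptyset,n}\|=O(n^{-5/4}).$$

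The convergence argument now shows that $\Omega$ exists, with range $\mathrm{Ran}\,P_\emptyset$. This equals $\mathrm{Ran}\,P^{\rm c}$ by Proposition 5.

Suppose that $U(n)^\dagger U_F(n)e^{-i\vartheta_n}$ also converged, for some numbers $\vartheta_n$. By (21), the range of the limit would lie in $\mathrm{Ran}\,P_\emptyset$. Hence $n^{iG}e^{-i\vartheta_n}$ would converge strongly. Comparing the terms with indices $kn$ and $(k+1)n$ shows that $(1+1/k)^{iG}$ is a multiple of the identity for every $k$. Since $G$ is bounded, so is $G$. ∎

For a constant force, the loops can now be classified as follows.

- If $F\cdot X=0$, then $d=0$, and no particle drifts.
- If $F\cdot X\ne0$, every particle which is not trapped follows $tD(t)$. For $\kappa F\ne0$ the center drifts. For $\kappa F=0$, which includes all commutative centers, $D$ has mean zero and the trajectory expands linearly around the center. There are two subcases:
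  - *(i)* If $D$ avoids the origin, the obstacle causes ordinary scattering (Proposition 6).
  - *(ii)* If $D$ meets the origin, the obstacle keeps acting on a single particle through $n^{-iG}$ (Proposition 7).

### 8.1. A Landau example

Both subcases occur for a loop introduced in [2]. Let $h=\frac12[(p_x+by)^2+p_y^2]$, where $b$ takes the values $\frac12,2,-\frac12,-2$ in turn, each for a time $\pi/|b|$. We keep these time units, which affects only a constant factor in (34). The center is commutative:

$$(X,Y)=\big(x+\tfrac32p_y,\ \tfrac3\pi p_y\big).$$

By (4), in the variables $(x,y,p_x,p_y)$,

$$d=(0,-\lambda,F_x,0),\qquad\lambda=\tfrac32F_x+\tfrac3\pi F_y.$$

A trajectory with $x=p_y=0$ performs a semicircle in each step and ends again with $x=p_y=0$, while $y\to-y-2p_x/b$. So $D$ meets the $y$-axis only at the heights

$$-\lambda,\qquad\lambda-4F_x,\qquad3F_x-\lambda,\qquad\lambda+F_x.$$

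The orbit is returning when $F$ lies on one of the four lines $F_y/F_x=\pm\pi/2,\ \pm5\pi/6$. For all other $F\neq0$ it is escaping.

Take $F$ proportional to $(2,-\pi)$, so that $\lambda=0$. The only zero is at $t=0$, with velocity $(F_x,0)$. Hence $G=g(y)$, where $g$ is a positive multiple of $\int V(x,y)\,dx$. The forced loop leaves the center unchanged, while

$$n^{iG}(X,Y)\,n^{-iG}=(X,Y)-\big(\tfrac32,\tfrac3\pi\big)\,g'(y)\log n. \tag{35}$$

After $n$ periods, starting from the state $\Omega\varphi$, the vector $(X,Y)/\log n$ thus converges in distribution to $-(\frac32,\frac3\pi)g'(y)$, where $y$ is distributed as in $\varphi$.

The commutative center is immobile in the quadratic theory. An arbitrarily weak obstacle with $g\not\equiv0$ makes it creep to infinity, and the direction of this motion is again orthogonal to $F$.

## 9. Open Problems

Our potentials are smooth, so hard obstacles and the Coulomb singularity are not covered. The particles share the same $h$ and $F$. A mixture of different charges or masses would need a new argument.

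We have not decided which strong obstacles actually bind, although classical trapping is known to occur [25]. Propositions 4–7 hold in either case.

The internal motion of the drifting group is kept exact in Proposition 6, but it is not analysed beyond the bound (17). Can periodic pair forces really make the group spread like $t^{1/2}$?

For returning orbits, the asymptotic states were found only for one particle. When a drifting group repeatedly crosses a trapped one, what replaces the X-ray picture (34)?
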